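\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cat}{\operatorname{Cat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[A short proof of the strong Haagerup inequalities]{A short proof of the strong Haagerup inequalities with operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de la Salle's strong Haagerup inequality for homogeneous holomorphic polynomials with matrix coefficients in $*$-free $\mathscr R$-diagonal operators. It covers the operator norm and the $L_p$-norms for all even integers $p$, and it gives smaller constants. The circular case follows from a H\"older inequality for contractions of tensors and an elementary estimate on two isometries with orthogonal ranges. The general case is reduced to the circular one by writing every index twice. No symmetrization and no enumeration of chains of partitions is needed.
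\end{abstract}
\maketitle

\section*{Introduction}

Let $\lambda$ be the left regular representation of the free group with generators $(g_\nu)_{\nu\in\N}$. Haagerup's inequality \cite{Haa} says that
\[\Big\|\sum_g f(g)\lambda(g)\Big\|\leq (d+1)\|f\|_2\]
whenever the scalar function $f$ lives on the reduced words of length $d$.

Two refinements concern us here. The first allows $f$ to take matrix values. The right-hand side then becomes a sum of $d+1$ norms of block matrices; see Haagerup and Pisier \cite{HP} and Buchholz \cite{Buc99}, and Parcet and Pisier \cite{PP} for $L_p$-norms. The second is due to Kemp and Speicher \cite{KS}. If no inverse of a generator occurs in the words, then $d+1$ can be lowered to $\sqrt{e(d+1)}$, and the same rate of growth holds for $*$-free $\mathscr R$-diagonal operators.

De la Salle \cite{dlS} obtained both refinements at once. To state his result, fix an integer $d\geq1$, a finite set $I\subset\N$ and a family $a=(a_k)_{k\in I^d}$ of $n\times n$ matrices. For $0\leq l\leq d$ form the block matrix
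\[M_l=M_l(a)=\big(a_{(k,k')}\big)_{k\in I^l,\;k'\in I^{d-l}}.\]
Let $(c_\nu)_{\nu\in I}$ be $*$-free copies of an $\mathscr R$-diagonal operator $c\neq0$ in a $C^*$-algebra with a faithful tracial state $\tau$, and put
\[A=\sum_{k\in I^d}a_k\otimes c_{k_1}\cdots c_{k_d}.\]
The $p$-norms of $M_l$, $c$ and $A$ refer to $\Tr$, $\tau$ and $\Tr\otimes\tau$ respectively, and $\|\cdot\|_\infty=\|\cdot\|$ is the operator norm.

\begin{thm}[\cite{dlS}, Theorem 0.4]\label{thm:old}
For every integer $m\geq1$,
\begin{align*}
\|A\|_{2m}&\leq 4^5\|c\|_2^{d-2}\|c\|_{2m}^2\; e\sqrt{1+d/m}\,\Big(\sum_{l=0}^d\|M_l\|_{2m}^2\Big)^{1/2},\\
\|A\|&\leq 4^5\|c\|_2^{d-2}\|c\|^2\,\sqrt e\,\Big(\sum_{l=0}^d\|M_l\|^2\Big)^{1/2}.
\end{align*}
If $c$ is circular with $\|c\|_2=1$, the factor $4^5$ and the norms of $c$ can be omitted.
\end{thm}

We prove the following statement. Since $\|c\|_2\leq\|c\|_p$ and $64\sqrt2<4^5$, it contains every assertion of Theorem \ref{thm:old}.

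\begin{thm}\label{thm:main}
Let $p\in\{2,4,6,\dots\}\cup\{\infty\}$. Then
\[\|A\|_p\leq K\Big(\sum_{l=0}^d\|M_l\|_p^2\Big)^{1/2},\]
where one can take
\begin{enumerate}
\item $K=\sqrt e$ if $c$ is circular with $\|c\|_2=1$;
\item $K=2\sqrt{2e}$ if $c$ is a Haar unitary, in particular if $c_\nu=\lambda(g_\nu)$;
\item $K=64\sqrt{2e}\,\|c\|_2^{d-1}\|c\|_p$ for any $\mathscr R$-diagonal $c$.
\end{enumerate}
\end{thm}

The second case is the free group inequality of \cite[Theorem 0.3]{dlS}, with $2\sqrt2$ in place of $4^5$. The dependence on $c$ in the third case is the one found by Larsen \cite{Lar} for the powers of a single operator. The non-holomorphic inequalities of \cite{dlS} are separate results and are not discussed here.

We start as in \cite{KS} and \cite{dlS}, from the expansion
\begin{equation}\label{eq:moment}
\|A\|_{2m}^{2m}=\sum_{\pi\in NC^*(d,m)}\kappa_\pi\,S(a,\pi).
\end{equation}
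Here $NC^*(d,m)$ is a set of non-crossing partitions, $\kappa_\pi$ is a product of free cumulants of $c$, and $S(a,\pi)$ is a sum of traces of products of the coefficients. The idea of bounding each $S(a,\pi)$ by a product of powers of the $\|M_l\|_{2m}$ is de la Salle's. He does this by iterating a symmetrization of partitions, which extends an argument of Buchholz \cite{Buc01}, and he finds the exponents with a combinatorial invariant and a martingale. To add up the bounds, he studies the fibers of a map from $NC^*(d,m)$ to chains of partitions, and applies Edelman's enumeration \cite{Ede} and binomial estimates.

All of this is replaced here by three steps.
\begin{itemize}
\item For a pairing $\pi$, we write $S(a,\pi)$ as the inner product of two vectors in a Fock space, each built by $m$ successive contractions. One H\"older inequality (Lemma \ref{lem:holder}) controls every contraction.
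\item The sum of the resulting bounds is dominated by a moment of the scalar operator $\sum_l w_l s^l(t^*)^{d-l}$, where $s,t$ are isometries with orthogonal ranges. A telescoping inequality bounds its norm and produces the constant $\sqrt e$ (Lemma \ref{lem:isometries}).
\item Writing every index twice turns any $\pi\in NC^*(d,m)$ into a pairing for the degree $2d$. The general case thus needs no further analysis of $S(a,\pi)$.
\end{itemize}

Some of the tools are familiar. Splitting a polynomial into $d+1$ products of creation and annihilation operators is the usual route to Haagerup inequalities; see \cite{Buc99,Boz} and, more recently, Parraud \cite{Par}. Kemp and Miyagawa \cite{KM} used this splitting, together with the orthogonality of the two kinds of creation operators, to reprove the strong inequality by induction on $d$ and to extend it to $q$-circular systems. Theirs is the closest earlier argument that we know. In the free case it treats scalar coefficients, circular variables and the operator norm, with a larger constant. Interpolation in an inserted matrix, as in Lemma \ref{lem:holder}, is used for trace inequalities by Bandeira, Boedihardjo and van Handel \cite{BBvH}, and other Schatten estimates for contractions are obtained by interpolation in \cite{Zha}. The doubling of a partition is the standard fattening map \cite[Lecture 9]{NS}.

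Section \ref{sec:comb} contains three short facts on partitions, Section \ref{sec:ineq} bounds the sum of the $|S(a,\pi)|$, and Section \ref{sec:main} proves Theorem \ref{thm:main}. We use the basic theory of free cumulants \cite{NS}, H\"older's inequality, the Riesz--Thorin theorem for Schatten classes \cite{PX}, and the fact that $\|x\|=\lim_{p\to\infty}\|x\|_p$. No result of \cite{KS} or \cite{dlS} is assumed.

\section{Doubling of non-crossing partitions}\label{sec:comb}

\subsection{Definitions and first observation}
Write $[N]=\{1,\dots,N\}$. A partition of $[N]$ is non-crossing if there are no $u<v<u'<v'$ with $u,u'$ in one block and $v,v'$ in another. For $k\in I^N$, the notation $k\prec\pi$ means that $u\mapsto k_u$ is constant on each block of $\pi$.

Cut $[2dm]$ into consecutive intervals $J_1,\dots,J_{2m}$ of length $d$. The \emph{type} $\varepsilon_u$ of $u\in J_i$ is $1$ if $i$ is odd and $*$ if $i$ is even.

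\begin{dfn}[\cite{KS}]
The set $NC^*(d,m)$ consists of the non-crossing partitions of $[2dm]$ in which every block has even size and the types alternate along every block. The subset of pairings is denoted by $NC_2^*(d,m)$.
\end{dfn}

\begin{lemma}\label{lem:excess}
If $\pi\in NC^*(d,m)$, then $\sum_{V\in\pi}(|V|-2)\leq 2m-2$.
\end{lemma}
\begin{proof}
By alternation, a block meets each $J_i$ at most once. Call a point \emph{inner} if it is neither the first nor the last of its block, so that the sum counts the inner points. There are none in $J_1$ or $J_{2m}$. Suppose that $u<v$ are inner points of the same $J_i$. Their blocks are distinct, that of $v$ has a point $v'$ to the left of $J_i$, and that of $u$ has a point $u'$ to the right of $J_i$. Then $v'<u<v<u'$ is a crossing. So each $J_i$ contains at most one inner point.
\end{proof}

\subsection{Study of $NC_2^*(d,m)$}
Let $\sigma\in NC_2^*(d,m)$. Each point is the left end or the right end of its pair. Let $l_i(\sigma)$ be the number of right ends in $J_i$ if $i$ is odd, and the number of left ends in $J_i$ if $i$ is even. Note that $l_1(\sigma)=l_{2m}(\sigma)=0$.

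\begin{lemma}\label{lem:code}
In each $J_i$ the right ends come before the left ends. The sequence $(l_i(\sigma))_{1\leq i\leq 2m}$ determines $\sigma$.
\end{lemma}
\begin{proof}
In a non-crossing pairing, a left end immediately followed by a right end is paired with it. This cannot happen inside $J_i$, whose points all have the same type. Hence the $l_i(\sigma)$ determine the set of left ends. This set determines a non-crossing pairing, by matching parentheses.
\end{proof}

Now let $\pi\in NC^*(d,m)$. Split each point $u$ into $2u-1$ and $2u$, and replace each block $\{u_1<\dots<u_N\}$ by the $N$ pairs
\[\{2u_1,2u_2-1\},\ \dots,\ \{2u_{N-1},2u_N-1\},\ \{2u_1-1,2u_N\}.\]
Call $\widehat\pi$ the resulting pairing of $[4dm]$. For $k\in I^N$, write $\widehat k=(k_1,k_1,\dots,k_N,k_N)$.

\begin{lemma}\label{lem:double}
The map $\pi\mapsto\widehat\pi$ is an injection from $NC^*(d,m)$ into $NC_2^*(2d,m)$. For $k\in I^{2dm}$, we have $k\prec\pi$ if and only if $\widehat k\prec\widehat\pi$.
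\end{lemma}
\begin{proof}
Pairs coming from the same block do not cross. A crossing between pairs coming from different blocks would be sent by $v\mapsto\lceil v/2\rceil$ to a crossing of $\pi$. When $[4dm]$ is cut into intervals of length $2d$, the points $2u-1$ and $2u$ have the type of $u$. So every pair joins opposite types; for the last pair we use that $N$ is even. Finally, gluing $2u-1$ to $2u$ for all $u$ gives back $\pi$, which proves the injectivity and the last assertion.
\end{proof}

\section{Inequalities}\label{sec:ineq}

A \emph{family of length $h$} is a family $x=(x_k)_{k\in I^h}$ of $n\times n$ matrices. Its block matrices $M_j(x)$, $0\leq j\leq h$, are defined as in the introduction. Let $\bar k$ be the tuple $k$ read backwards, and put $x^\dagger_k=(x_{\bar k})^*$. Up to the order of rows and columns, $M_j(x^\dagger)$ is the adjoint of $M_{h-j}(x)$.

For a partition $\pi$ of $[2dm]$ we set, as in \cite{dlS},
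\[S(a,\pi)=\sum_{k\prec\pi}\Tr\big(a_{k^1}a^\dagger_{k^2}\cdots a_{k^{2m-1}}a^\dagger_{k^{2m}}\big),\]
where $k\in I^{2dm}$ and $k^i\in I^d$ is the restriction of $k$ to $J_i$.

\subsection{Contractions}
If $x$ and $y$ have lengths $h$ and $h'$ and $0\leq b\leq\min(h,h')$, their \emph{contraction} is the family
\[(x*_by)_{(k,k')}=\sum_{g\in I^b}x_{(k,g)}\,y_{(\bar g,k')},\qquad k\in I^{h-b},\ k'\in I^{h'-b}.\]
It satisfies $(x*_by)^\dagger=y^\dagger*_bx^\dagger$. For $2\leq q<\infty$ and positive weights $\rho=(\rho_0,\dots,\rho_h)$, define
\[|x|_{q,\rho}=\max_{0\leq j\leq h}\frac{\|M_j(x)\|_q}{\rho_j^{1-2/q}}.\]
For $q=2$ this is $(\sum_k\|x_k\|_2^2)^{1/2}$, whatever the weights.

\begin{lemma}\label{lem:holder}
Let $p,q\in(2,\infty)$ with $1/r:=1/p+1/q\leq1/2$. Let $\rho$ and $\rho'$ be weights for $x$ and $y$ such that $\rho_{h-b}=\rho'_b=w$, and put $\rho''=(\rho_0,\dots,\rho_{h-b},\rho'_{b+1},\dots,\rho'_{h'})$. Then
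\[|x*_by|_{r,\rho''}\leq w\,|x|_{p,\rho}\,|y|_{q,\rho'}.\]
\end{lemma}
\begin{proof}
Assume that $|x|_{p,\rho}=|y|_{q,\rho'}=1$ and let $z=x*_by$. It is enough to bound $\|M_j(z)\|_r$ for $j\leq h-b$, since the other values of $j$ are handled by applying this case to $z^\dagger=y^\dagger*_bx^\dagger$ with the weights reversed.

For a complex matrix $Y$ of the same size as $M_b(y)$, put $\Phi(Y)=M_j(x)(1\otimes Y)$, where $1$ is the identity matrix indexed by $I^{h-b-j}$. Then $M_j(z)=\Phi(Y_0)$, where $Y_0$ is $M_b(y)$ with its block rows permuted by $g\mapsto\bar g$.

The matrices $\Phi(Y)$ and $M_{h-b}(x)Y$ have the same entries, differently arranged, and hence the same $2$-norm. With $1/q_0=1/2-1/p$, H\"older's inequality therefore gives
\[\|\Phi(Y)\|_p\leq\rho_j^{2/q_0}\|Y\|_\infty\qquad\text{and}\qquad\|\Phi(Y)\|_2\leq w^{2/q_0}\|Y\|_{q_0}.\]
Interpolate with parameter $\theta=q_0/q\in(0,1]$. Since $(1-\theta)/p+\theta/2=1/r$ and $(1-\theta)/q_0=1/2-1/r$, the Riesz--Thorin theorem for Schatten classes yields
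\[\|\Phi(Y)\|_r\leq\rho_j^{1-2/r}\,w^{2/q}\,\|Y\|_q.\]
As $\|Y_0\|_q\leq w^{1-2/q}$, we get $\|M_j(z)\|_r\leq w\rho_j^{1-2/r}$.
\end{proof}

\subsection{The contribution of one pairing}
For the rest of this section, $a\neq0$ and $p=2m$ with $m\geq2$. We define $w_0,\dots,w_d>0$ by
\[\|M_l\|_p=w_l^{1-2/p}.\]
With this choice,
\begin{equation}\label{eq:normalized}
|a|_{p,(w_0,\dots,w_d)}=|a^\dagger|_{p,(w_d,\dots,w_0)}=1.
\end{equation}

Let $\mathcal F$ be the Hilbert space with an orthonormal basis $(\delta_{\alpha,k})$ indexed by $\alpha\in\{+1,-1\}^h$ and $k\in I^h$, for all $h\geq0$. Let $\Omega$ be the basis vector with $h=0$. For $\nu\in I$ define the creation operators
\[s_\nu\delta_{\alpha,k}=\delta_{(+1,\alpha),(\nu,k)},\qquad t_\nu\delta_{\alpha,k}=\delta_{(-1,\alpha),(\nu,k)}.\]
They are isometries with mutually orthogonal ranges. For $0\leq l\leq d$ let
\[T_l=\sum_{k\in I^d}a_k\otimes s_{k_1}\cdots s_{k_l}\,t_{k_{l+1}}^*\cdots t_{k_d}^*,\]
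so that
\[T_l^*=\sum_{k\in I^d}a_k^\dagger\otimes t_{k_1}\cdots t_{k_{d-l}}\,s_{k_{d-l+1}}^*\cdots s_{k_d}^*.\]
These operators act on $S_2^n\otimes\mathcal F$, where $S_2^n$ is the Hilbert space of $n\times n$ matrices with the $2$-norm, on which matrices act by left multiplication. Put $\Omega_n=1\otimes\Omega$.

\begin{lemma}\label{lem:fock}
If $\sigma\in NC_2^*(d,m)$ and $l_i=l_i(\sigma)$, then
\[S(a,\sigma)=\big\langle T_{l_1}T_{l_2}^*\cdots T_{l_{2m-1}}T_{l_{2m}}^*\Omega_n,\Omega_n\big\rangle.\]
\end{lemma}
\begin{proof}
The right-hand side expands as
\[\sum_{k\in I^{2dm}}\Tr\big(a_{k^1}a_{k^2}^\dagger\cdots a^\dagger_{k^{2m}}\big)\,\langle X_1\cdots X_{2dm}\Omega,\Omega\rangle.\]
By Lemma \ref{lem:code}, for each pair $u<v$ of $\sigma$, the couple $(X_u,X_v)$ is $(t_{k_u}^*,t_{k_v})$ if $u$ has type $1$, and $(s_{k_u}^*,s_{k_v})$ if $u$ has type $*$. Removing the pairs one at a time, innermost first, shows that $X_1\cdots X_{2dm}$ is the identity if $k\prec\sigma$, and $0$ otherwise.
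\end{proof}

The next lemma takes the place of \cite[Corollary 2.4]{dlS}.

\begin{lemma}\label{lem:one}
If $\sigma\in NC_2^*(d,m)$, then $|S(a,\sigma)|\leq\prod_{i=2}^{2m-1}w_{l_i(\sigma)}$.
\end{lemma}
\begin{proof}
Given any $l_1,\dots,l_m\in\{0,\dots,d\}$, consider the vectors
\[\xi_1=T_{l_1}^*\Omega_n,\qquad\xi_2=T_{l_2}\xi_1,\qquad\xi_3=T_{l_3}^*\xi_2,\qquad\dots\]
We will show that
\begin{equation}\label{eq:half}
\|\xi_m\|\leq w_{l_2}\cdots w_{l_m}.
\end{equation}
This is enough. Indeed, by Lemma \ref{lem:fock}, $S(a,\sigma)$ is the inner product of the two vectors $\xi_m$ built from $l_{2m}(\sigma),\dots,l_{m+1}(\sigma)$ and from $l_1(\sigma),\dots,l_m(\sigma)$.

For $\alpha\in\{+1,-1\}^h$ and a family $y$ of length $h$, write $[\alpha,y]=\sum_ky_k\otimes\delta_{\alpha,k}$. Denoting by $+^l$ and $-^l$ the constant words of length $l$, we have
\begin{equation}\label{eq:action}
T_l[-^{d-l}\beta,\,y]=[+^l\beta,\,a*_{d-l}y],\qquad
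T_l^*[+^l\beta,\,y]=[-^{d-l}\beta,\,a^\dagger*_ly].
\end{equation}
If $\alpha$ does not begin with the indicated word, the corresponding operator sends $[\alpha,y]$ to $0$. The \emph{path} of $\alpha$ is the sequence of integers $(\gamma_0,\dots,\gamma_h)$ with $\gamma_j-\gamma_{j-1}=\alpha_j$ and $\gamma_h=0$.

Assume that $\xi_m\neq0$. We claim that for $1\leq i\leq m$ we have $\xi_i=[\alpha,y]$, where the path $\gamma$ of $\alpha$ stays in $\{0,\dots,d\}$, starts at $d$ if $i$ is odd and at $0$ if $i$ is even, and
\[|y|_{p/i,\,(w_{\gamma_0},\dots,w_{\gamma_h})}\leq w_{l_2}\cdots w_{l_i}.\]
For $i=1$, necessarily $l_1=0$ and $\xi_1=[-^d,a^\dagger]$, so the claim is \eqref{eq:normalized}. Suppose that it holds for some $i<m$, and let $l=l_{i+1}$.

If $i$ is odd, then $\alpha=-^{d-l}\beta$, so $\gamma$ begins with $d,d-1,\dots,l$. By \eqref{eq:action}, applying $T_l$ replaces this initial segment by $0,1,\dots,l$, leaves the rest of the path unchanged, and replaces $y$ by $a*_{d-l}y$. The weights of $a$ in \eqref{eq:normalized} and those of $y$ agree at the point of contraction, where both equal $w_l$. Lemma \ref{lem:holder}, with $q=p/i$ and $r=p/(i+1)\geq2$, gives the claim for $i+1$.

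If $i$ is even, then $\alpha=+^l\beta$, so $\gamma$ begins with $0,1,\dots,l$. Applying $T_l^*$ replaces this segment by $d,d-1,\dots,l$, and $y$ by $a^\dagger*_ly$. The common weight is again $w_l$, and Lemma \ref{lem:holder} applies in the same way.

For $i=m$ the exponent $p/i$ is $2$, and the claim gives \eqref{eq:half}.
\end{proof}

\subsection{Summing the contributions}

\begin{lemma}\label{lem:isometries}
Let $s,t$ be isometries of a Hilbert space with $t^*s=0$. For any $w_0,\dots,w_d>0$, the operator $B=\sum_{l=0}^dw_ls^l(t^*)^{d-l}$ satisfies
\[\|B\|^2\leq e\sum_{l=0}^dw_l^2.\]
\end{lemma}
\begin{proof}
Fix a vector $\xi$. Let $\xi_l=(t^*)^{d-l}\xi$ for $-1\leq l\leq d$. Define $\eta_{d+1}=0$ and $\eta_l=w_l\xi_l+s\eta_{l+1}$ for $0\leq l\leq d$, so that $\eta_0=B\xi$. With $P=ss^*$, Pythagoras' theorem and the Cauchy--Schwarz inequality give
\begin{align*}
\|\eta_l\|^2&=w_l^2\|(1-P)\xi_l\|^2+\|w_lP\xi_l+s\eta_{l+1}\|^2\\
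&\leq w_l^2\|(1-P)\xi_l\|^2+(1+w_l^2)\big(\|P\xi_l\|^2+\|\eta_{l+1}\|^2\big).
\end{align*}
Since $t^*P=0$, we also have $\|\xi_{l-1}\|^2\leq\|(1-P)\xi_l\|^2$. Adding the two inequalities,
\[\|\eta_l\|^2+\|\xi_{l-1}\|^2\leq(1+w_l^2)\big(\|\eta_{l+1}\|^2+\|\xi_l\|^2\big).\]
Iterating from $l=0$ to $l=d$ gives $\|B\|^2\leq\prod_l(1+w_l^2)\leq\exp(\sum_lw_l^2)$. This is the assertion when $\sum_lw_l^2=1$, and the general case follows by homogeneity.
\end{proof}

\begin{cor}\label{cor:sum}
Let $p=2m$ with $m\geq2$, and put $\Gamma=\sum_{l=0}^d\|M_l\|_p^2$. Then
\[\sum_{\sigma\in NC_2^*(d,m)}|S(a,\sigma)|\leq(e\Gamma)^m\qquad\text{and}\qquad\sum_{\pi\in NC^*(d,m)}|S(a,\pi)|\leq(2e\Gamma)^m.\]
\end{cor}
\begin{proof}
Carry out the construction of the $T_l$ for an index set with one element and the scalar coefficient $1$. It gives the operators $B_l=s^l(t^*)^{d-l}$, with $s,t$ as in Lemma \ref{lem:isometries}. The number
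\[\langle B_{l_1}B_{l_2}^*\cdots B_{l_{2m-1}}B_{l_{2m}}^*\Omega,\Omega\rangle\]
is always $0$ or $1$. By Lemma \ref{lem:fock}, it is $1$ when $l_i=l_i(\sigma)$ for some $\sigma\in NC_2^*(d,m)$. Distinct pairings give distinct sequences, and these sequences begin and end with $0$. With $B=\sum_lw_lB_l$, Lemmas \ref{lem:one} and \ref{lem:isometries} therefore give
\[\sum_\sigma|S(a,\sigma)|\leq\big\langle B_0(B^*B)^{m-1}B_0^*\Omega,\Omega\big\rangle\leq\|B\|^{2m-2}\leq\Big(e\sum_lw_l^2\Big)^{m-1}.\]
Since $w_l^2=(\|M_l\|_p^2)^{m/(m-1)}$, we have $\sum_lw_l^2\leq\Gamma^{m/(m-1)}$. This proves the first inequality.

For the second, let $\widehat a$ be the family of length $2d$ whose entry at $\widehat k$ is $a_k$ for $k\in I^d$, and whose other entries are $0$. By Lemma \ref{lem:double}, $S(a,\pi)=S(\widehat a,\widehat\pi)$ and the pairings $\widehat\pi\in NC_2^*(2d,m)$ are distinct. In view of the first inequality, applied to $\widehat a$, it remains to check that
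\begin{equation}\label{eq:doubled}
\sum_{j=0}^{2d}\|M_j(\widehat a)\|_p^2\leq2\Gamma.
\end{equation}
Up to zero rows and columns, $M_{2l}(\widehat a)$ is $M_l$. Likewise, for $1\leq l\leq d$, the matrix $M_{2l-1}(\widehat a)$ is the direct sum of the matrices $Z_\nu$, $\nu\in I$, where $Z_\nu$ consists of the block rows of $M_l$ with $k_l=\nu$. The $Z_\nu Z_\nu^*$ are the diagonal blocks of $M_lM_l^*$. Erasing the off-diagonal blocks is an average of unitary conjugations, so it does not increase the $m$-norm. Hence $\|M_{2l-1}(\widehat a)\|_p\leq\|M_l\|_p$ (compare \cite[Lemma 2.3]{dlS}), and \eqref{eq:doubled} follows.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Holomorphic polynomials}
We recall from \cite[Lectures 10, 11 and 15]{NS} the facts on free cumulants that we need. Here $\Cat_j\leq4^j$ denotes the $j$-th Catalan number.
\begin{itemize}
\item The moment $\tau(x_1\cdots x_N)$ is the sum, over the non-crossing partitions $\pi$ of $[N]$, of $\prod_{V\in\pi}\kappa_{|V|}[(x_u)_{u\in V}]$. A cumulant vanishes if its arguments are taken from free subalgebras and not all from the same one.
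\item Conversely, $\kappa_N[x_1,\dots,x_N]=\sum_\pi\mu(\pi)\prod_{V\in\pi}\tau(\prod_{u\in V}x_u)$. This sum over non-crossing partitions has $\Cat_N\leq4^{N-1}$ terms. The M\"obius coefficient $\mu(\pi)$ is, up to sign, a product of numbers $\Cat_{j-1}$ with the $j$'s adding up to $N$, so $|\mu(\pi)|\leq4^{N-1}$.
\item An operator $c$ is $\mathscr R$-diagonal if the only cumulants in $c,c^*$ that can be non-zero are those of even order with alternating arguments. For a circular $c$, only those of order $2$ are non-zero. For a Haar unitary, those of order $2j$ equal $(-1)^{j-1}\Cat_{j-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $a\neq0$ and, by homogeneity, that $\|c\|_2=1$. Then $\kappa_2[c,c^*]=\kappa_2[c^*,c]=1$. It is enough to treat $p=2m$, because the case $p=\infty$ follows by letting $m\to\infty$.

Since $A^*=\sum_ka_k^\dagger\otimes c_{k_1}^*\cdots c_{k_d}^*$, we have
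\[\|A\|_p^p=(\Tr\otimes\tau)\big((AA^*)^m\big)=\sum_{k\in I^{2dm}}\Tr\big(a_{k^1}a_{k^2}^\dagger\cdots a_{k^{2m}}^\dagger\big)\,\tau\big(c_{k_1}^{\varepsilon_1}\cdots c_{k_{2dm}}^{\varepsilon_{2dm}}\big).\]
Expand the last factor in cumulants. By freeness, a partition $\pi$ contributes only if $k\prec\pi$, and its contribution is then
\[\kappa_\pi:=\prod_{V\in\pi}\kappa_{|V|}[(c^{\varepsilon_u})_{u\in V}].\]
As $c$ is $\mathscr R$-diagonal, $\kappa_\pi=0$ unless $\pi\in NC^*(d,m)$. This proves \eqref{eq:moment}.

If $m=1$, the only element of $NC^*(d,1)$ pairs each $u$ with $2d+1-u$. So $\|A\|_2=\|M_0\|_2$ and the theorem holds. Let now $m\geq2$.

If $c$ is circular, then $\kappa_\pi$ is $1$ for pairings and $0$ otherwise, and the first inequality of Corollary \ref{cor:sum} gives $K=\sqrt e$. In general, the second inequality gives
\[\|A\|_p\leq\max_{\pi\in NC^*(d,m)}|\kappa_\pi|^{1/p}\;\sqrt{2e\Gamma}.\]
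For a Haar unitary, a block $V$ contributes at most $2^{|V|-2}$ to $|\kappa_\pi|$, so $|\kappa_\pi|\leq2^p$ by Lemma \ref{lem:excess}. For an arbitrary $c$, Lemma \ref{lem:cumulants} below gives $|\kappa_\pi|\leq(64\|c\|_p)^p$.
\end{proof}

The remaining estimate is a variant of \cite[Lemma 4.3]{KS} and \cite[Lemma 3.1]{dlS}.

\begin{lemma}\label{lem:cumulants}
Let $c$ be $\mathscr R$-diagonal with $\|c\|_2=1$, and let $p=2m\geq4$. Then $|\kappa_\pi|\leq(64\|c\|_p)^p$ for every $\pi\in NC^*(d,m)$.
\end{lemma}
\begin{proof}
Put $L=64\|c\|_p^{p/(p-2)}\geq1$. A block of size $2$ contributes $1$. Consider a block of size $N\geq4$. By Lemma \ref{lem:excess}, $N\leq p$. By the M\"obius formula and H\"older's inequality, the cumulant of this block has modulus at most
\[16^{N-1}\|c\|_N^N\leq64^{N-2}\|c\|_p^{p(N-2)/(p-2)}=L^{N-2}.\]
Here we used the log-convexity of $q\mapsto\tau(|c|^q)$ on $[2,p]$ and $\tau(|c|^2)=1$. Multiplying over the blocks and using Lemma \ref{lem:excess} again, we get $|\kappa_\pi|\leq L^{p-2}\leq(64\|c\|_p)^p$.
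\end{proof}

\subsection{Lower bounds}
For the operator norm, the constant $\sqrt e$ of the circular case is the best one valid for all $d$. Take $I$ with one element and $a=1$, so that $A=c^d$ and $\sum_l\|M_l\|^2=d+1$. By Larsen's computation \cite{Lar},
\[\|c^d\|^2=\frac{(d+1)^{d+1}}{d^d}=(d+1)\Big(1+\frac1d\Big)^d,\]
and the last factor tends to $e$. We make no claim of optimality for the other two constants in Theorem \ref{thm:main}.

\end{document}
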